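# A short proof of the Chekhov–Eynard–Orantin theorem on the two-matrix model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chekhov, Eynard and Orantin expressed the correlators and free energies of the formal Hermitian two-matrix model as residues on its spectral curve. We prove their theorem in the reverse direction. The loop equations have only one solution, and a short computation shows that the residues solve them. The free energy then follows by varying one potential until the curve falls apart into elementary pieces. The proof covers arbitrary polynomial potentials and any number of cuts, and it determines the integration constant.

## 1. The theorem

### 1.1 The model

Let $V_1,V_2$ be complex polynomials with $\deg V_1'=d_1\ge1$ and $\deg V_2'=d\ge 1$. Let $b$ be the leading coefficient of $V_2'$. The critical points of $V_1(x)+V_2(y)-xy$ are the points $(\xi,V_1'(\xi))$ with $\xi$ a zero of
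$$\Delta(x)=V_2'(V_1'(x))-x .$$
Fix distinct nondegenerate critical points $(\xi_i,\eta_i)$, $i=1,\dots,m$, so that each $\xi_i$ is a simple zero. Give them multiplicities $n_i$ with sum $N$. Put $\epsilon_i=\hbar n_i$ and $T=\sum\epsilon_i$. Critical points with zero filling fraction are left off the list.

The formal integral
$$Z=\frac1{\operatorname{vol}U(N)}\int dM_1\,dM_2\;e^{-\mathcal S/\hbar},\qquad \mathcal S=\operatorname{tr}\big(V_1(M_1)+V_2(M_2)-M_1M_2\big),$$
is the Gaussian expansion about the orbit of the diagonal pair in which $(\xi_i,\eta_i)$ occurs $n_i$ times. Integration by parts and differentiation under the integral sign hold term by term.

To write the expansion explicitly, make $M_1$ block diagonal and represent the Jacobian by anticommuting off-diagonal blocks [DGKV]. The prefactor becomes $\prod_i1/\operatorname{vol}U(n_i)$. A connected ribbon graph of genus $h$ carries $\hbar^{2h-2}$ and one factor $\epsilon_i$ for each face of colour $i$. For $h\ge2$, the coefficient of $\hbar^{2h-2}$ in $\log Z$ is therefore
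$$F_h=c_h\sum_i\epsilon_i^{2-2h}+f_h,\qquad c_h=\frac{\mathsf B_{2h}}{2h(2h-2)}.\tag{1}$$
Here $\mathsf B_{2h}$ is a Bernoulli number, the first term comes from Barnes' expansion of the volumes, and $f_h\in\mathbb C[[\epsilon]]$ is the sum over graphs.

The correlators are defined by
$$\Big\langle\prod_{j=1}^n\operatorname{tr}\frac1{x_j-M_1}\Big\rangle_{\rm conn}=\sum_{h\ge0}\hbar^{2h-2+n}\,W_h(x_1,\dots,x_n).$$
Each $W_h$ is a power series in $\epsilon$ without constant term. Its coefficients are rational in each $x_j$, have poles only at the $\xi_i$, and vanish at infinity. Put $w_h=W_h$, with two exceptions:
$$w_0(x)=W_0(x)-V_1'(x),\qquad w_0(x,x')=W_0(x,x')+(x-x')^{-2}.$$

### 1.2 The residue formulas

Let $P_0$ be the planar part of
$$P(x,y)=\hbar\Big\langle\operatorname{tr}\frac{V_1'(x)-V_1'(M_1)}{x-M_1}\,\frac{V_2'(y)-V_2'(M_2)}{y-M_2}\Big\rangle .$$
The spectral curve $\Sigma$ is the compact Riemann surface of
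$$E(x,y):=(V_1'(x)-y)(V_2'(y)-x)+T-P_0(x,y)=0.\tag{2}$$
Section 2 shows that for small nonzero $\epsilon_i$ it consists of two spheres joined by $m$ necks. One sphere contains the *physical sheet* $y=-w_0(x)$. Let $A_i$ be a small counterclockwise circle about $\xi_i$ on that sheet. Let $B$ be the Bergman kernel, that is, the symmetric bidifferential with sole singularity $dz\,dz'/(z-z')^2$ and zero $A$-periods.

Suppose that the zeros $a$ of $dx$, the ramification points, are simple. Near each, let $p\mapsto\bar p$ be the involution preserving $x$. Put $\omega_{0,1}=-y\,dx$ and $\omega_{0,2}=B$. For a list $I$ of $n$ points with $2h+n\ge2$, define
$$\omega_{h,n+1}(q,I)=\sum_a\operatorname*{Res}_{p=a}\frac{\frac12\int_{\bar p}^{p}B(q,\cdot)}{(y(\bar p)-y(p))\,dx(p)}\;Q_h(p;I),\tag{3}$$
$$Q_h(p;I)=\omega_{h-1,n+2}(p,\bar p,I)+\sum_{\substack{h_1+h_2=h\\ I_1\sqcup I_2=I}}^{\prime}\omega_{h_1,|I_1|+1}(p,I_1)\,\omega_{h_2,|I_2|+1}(\bar p,I_2).$$
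The prime omits terms containing $\omega_{0,1}$. Computing the residues on small circles shows that the forms (3) are holomorphic wherever no argument is a ramification point. They have zero $A$-periods and zero residues in $q$.

**Theorem** (Chekhov–Eynard–Orantin). *All the series above converge for $\epsilon$ in one neighbourhood of $0$, with the $x_j$ outside small fixed discs about the $\xi_i$. Take such an $\epsilon$, with all $\epsilon_i\neq0$ and all zeros of $dx$ simple. Then:*

**(a)** *On the physical sheet, $\omega_{h,n}=w_h(x_1,\dots,x_n)\,dx_1\cdots dx_n$ for all $h\ge0$, $n\ge1$.*

**(b)** *For $h\ge2$, with $\Phi$ a local primitive of $-y\,dx$,*
$$(2-2h)F_h=H\omega_{h,1},\qquad H\phi:=\sum_a\operatorname*{Res}_{a}\Phi\,\phi .\tag{4}$$

Small $\epsilon$ is no restriction, since the formal model is an expansion at $\epsilon=0$. Simple ramification is also assumed in [CEO]. Section 5 turns (4) into their two formulas, with the operators $H_x$ and $H_y$.

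### 1.3 Earlier proofs and what is new

The proof in [CEO] builds on [E03, EO05] for the continuation of the correlators to $\Sigma$ and the identification of the two-point function with $B$. It derives the one-point recursion from a product formula over the sheets, and obtains (3) by differentiating diagrams, using the variation of $B$. The free energy then requires the action of $H$ on diagrams, correlators involving both matrices, an $x$–$y$ symmetry computation, and derivatives in the remaining parameters.

Later work organized these steps into general theories: variational formulas [EO07], abstract loop equations [BEO], and $x$–$y$ symmetry [EO08, EO13]. For one cut, [BCCG] and [BDKS] give different proofs of (a) through hypergeometric tau functions. A bijective approach to maps, loop models and stuffed maps appears in [BGM].

What is new here is the proof, which simplifies both parts.

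* For (a), we check that (3) solves the loop equations and invoke uniqueness. The continuation to $\Sigma$, the Bergman kernel, the absence of poles at double points and the symmetry of (3) all come out of one induction. None is an input.
* For (b), we differentiate only in $V_1$. We need no Rauch formula, calculus of residue diagrams, mixed correlators or variation of filling fractions. The $x$–$y$ symmetry is a corollary. We also identify the normalization (1) of $Z$ for which (4) is exact, which homogeneity alone does not determine.

Several ingredients are borrowed. The product over sheets and the identity (14) come from [CEO, EO07]. Regularity of such products for the output of the recursion is an idea of Bouchard and Eynard [BE]. Perturbative inversion of loop equations is used in [GM], and decoupling into Gaussian models in [BG]. Degenerations of $B$ and of the recursion are studied in [Fay, FCCZ]. We prove what we need of each.

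Apart from classical complex analysis we quote one Gaussian evaluation, (16). Its only role is to identify the number $c_h$.

## 2. The loop equations have one solution

### 2.1 The equations

Put $R=(x-M_1)^{-1}$, $G=(V_2'(y)-V_2'(M_2))/(y-M_2)$, and
$$U(x,y)=x-V_2'(y)+\hbar\langle\operatorname{tr}RG\rangle,\qquad w(x)=\sum_h\hbar^{2h}w_h(x).$$
Let $\nabla_{x'}$ be the derivative in the direction $\delta V_1(x)=-1/(x'-x)$. It adjoins the argument $x'$ to each $w_h$. For a list $I$, write $\nabla_IU=\sum_h\hbar^{2h}U_h(x,y;I)$.

Integration by parts along $\delta M_1=RG$ and $\delta M_2=R$ gives
$$\hbar\langle\operatorname{tr}R\,\operatorname{tr}RG\rangle=\langle\operatorname{tr}(V_1'(M_1)-M_2)RG\rangle,\qquad\langle\operatorname{tr}R(V_2'(M_2)-M_1)\rangle=0 .$$
Substituting $GM_2=yG-V_2'(y)+V_2'(M_2)$ yields the master loop equation
$$\big(y+w(x)+\hbar^2\nabla_x\big)U(x,y)=(V_1'(x)-y)(V_2'(y)-x)+T-P(x,y).\tag{5}$$

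Choose $r$ so that the discs $|x-\xi_i|\le3r$ are disjoint and contain no other zero of $\Delta$. Take their boundaries as the $A_i$. Put
$$\Omega_\rho=\{x\in\mathbb P^1:|x-\xi_i|>\rho\text{ for all }i\},\qquad\Omega=\Omega_r .$$
For $g$ holomorphic on thin annuli just outside the circles $|x-\xi_i|=\rho$, let $[g]_-$ be the sum of the negative parts of its $m$ Laurent series. Thus $[g]_-=0$ exactly when $g$ extends into the discs.

Equation (5) holds for any $V_1$ holomorphic in the discs, and its right side is holomorphic there. Apply $\nabla_I$, with the points of $I$ in $\Omega$:
$$\Big[\,yU_h(x,y;I)+U_{h-1}(x,y;x,I)+\sum_{\substack{h_1+h_2=h\\I_1\sqcup I_2=I}}w_{h_1}(x,I_1)\,U_{h_2}(x,y;I_2)\Big]_-=0.\tag{6}$$
Since the $n_i$ are fixed, we also have
$$\frac1{2\pi \mathrm i}\oint_{A_i}W_h(x,I)\,dx=\epsilon_i\,\delta_{h,0}\,\delta_{I,\emptyset}.\tag{7}$$
Call $2h+|I|$ the *level* of these equations, and of $W_h(x,I)$ and $U_h(x,y;I)$.

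### 2.2 Convergence and uniqueness

**Lemma 1.** *All $W_h,U_h,f_h$ converge on one polydisc about $\epsilon=0$, with the $x$-variables in $\Omega$. The polydisc is locally uniform in the potentials, and the sums depend holomorphically on them.*

*For $\epsilon$ in this polydisc and at each positive level, given the lower levels, (6)–(7) has exactly one solution $(W_h,U_h)$ that is holomorphic in $x\in\Omega$, vanishes at $x=\infty$, and has $\deg_yU_h<d$.*

*Proof.* Let $\mathcal A_\rho$ be the Banach algebra of bounded holomorphic functions on $\Omega_\rho$ that vanish at infinity. Consider
$$\mathcal L:\mathcal A_\rho\oplus\mathcal A_\rho[y]_{<d}\longrightarrow\mathcal A_\rho[y]_{\le d}\oplus\mathbb C^m,$$
$$\mathcal L(\varphi,\psi)=\Big(\big[(y-V_1'(x))\psi+(x-V_2'(y))\varphi\big]_-,\ \Big(\tfrac1{2\pi \mathrm i}\oint_{A_i}\varphi\,dx\Big)_i\Big).$$
This map is invertible. To make its first component equal to $\chi$, divide $\chi-(x-V_2'(y))\varphi$ by the monic polynomial $y-V_1'(x)$. The quotient determines $\psi$, and the remainder imposes $[\Delta\varphi+\chi(x,V_1'(x))]_-=0$. The solutions are
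$$\varphi=-\Big[\frac{\chi(x,V_1'(x))}{\Delta(x)}\Big]_-+\sum_i\frac{k_i}{x-\xi_i},$$
and the periods fix the $k_i$. Cauchy's formula bounds $\mathcal L^{-1}$ uniformly for $r\le\rho\le2r$.

At level $0$ the unknowns are $\varphi_0=W_0(x)$ and $\psi_0=U_0-x+V_2'(y)$. The equations read
$$\mathcal L(\varphi_0,\psi_0)+(\varphi_0\psi_0,0)=(0,\epsilon).$$
The inverse function theorem, with $\rho=r$, gives a holomorphic solution of size $O(\epsilon)$.

At every positive level the equations read
$$\mathcal L(\varphi,\psi)+(\varphi_0\psi+\psi_0\varphi,0)=(\chi,0),$$
where $\chi$ involves only lower levels. The operator on the left does not depend on the level, and is invertible for small $\epsilon$. By induction $\chi$ is holomorphic on $\Omega$ in all its $x$-variables and vanishes at $x=\infty$. The double pole of $w_0(x,x')$ is harmless, because it contributes only terms $\partial_{x'}\frac{g(x)-g(x')}{x-x'}$. Solving for every $\rho\in(r,2r]$ gives a unique solution on $\Omega$.

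Invertibility of $\mathcal L$ also gives uniqueness order by order in $\epsilon$. Hence the formal series are the Taylor series of these solutions.

For $f_h$, differentiating $\log Z$ in $\hbar$ at fixed $n_i$ gives
$$\Big(2h-2+\sum\epsilon_i\partial_{\epsilon_i}\Big)f_h=[\hbar^{2h}]\ \hbar\langle\mathcal S\rangle .$$
Integration by parts along $\delta M_1=M_1$, $\delta M_2=1$ and $\delta M_2=M_2$ reduces the right side to moments of $M_1$ and moments of $M_2$ of order less than $d$. These are read off from $W_h$ and $U_h$ at $x=\infty$. So $f_h$ converges too. ∎

### 2.3 The shape of the curve

At $\epsilon=0$, the curve (2) is the union of the graphs $y=V_1'(x)$ and $x=V_2'(y)$. For $x\in\Omega$, equation (5) gives $E=(y+w_0)U_0$. Apply the implicit function theorem to each factor there, and to $E$ itself over the discs. Outside fixed small neighbourhoods of the nodes $(\xi_i,\eta_i)$, the curve remains a union of two graphs:
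$$y=V_1'(x)+O\Big(\frac{\epsilon}{1+|x|}\Big),\qquad x=V_2'(y)+O\Big(\frac{\epsilon}{1+|y|}\Big).\tag{8}$$
Call their points at infinity $\infty_x$ and $\infty_y$. The graphs may cross near unoccupied critical points, but these crossings are separated on $\Sigma$.

Near $(\xi_i,\eta_i)$, the Morse lemma with parameters gives coordinates in which $E=uv-\mu_i$. Expand $y\,dx$ in $u,v$ and put $v=\mu_i/u$. With $J_i\ne0$ the Jacobian of the chart at its centre,
$$-\epsilon_i=\frac1{2\pi \mathrm i}\oint_{A_i}y\,dx=\mu_i\big(\pm J_i+O(\mu_i)\big).\tag{9}$$
So when $\epsilon_i\neq0$ the node opens into a neck. Thus $\Sigma$ is connected of genus $m-1$, and cutting it along the $A_i$ leaves two planar pieces. At finite points $(x,y)$ is an immersion, so $dy\ne0$ at every ramification point.

## 3. The residues solve the loop equations

We prove (a). Put $\hat w_h=\omega_{h,n}/(dx\cdots dx)$.

For the moment, regard the $\hat w_h(J)$ as independent symbols indexed by finite sets $J$ of points. Let $\nabla_p$ be the derivation that adjoins $p$ to $J$. The operators
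$$L_p=y+\sum_h\hbar^{2h}\hat w_h(p)+\hbar^2\nabla_p$$
commute, since $\nabla_p\hat w_h(q)=\nabla_q\hat w_h(p)$. For disjoint sets $S$ and $I$, define
$$\nabla_I\Big(\prod_{p\in S}L_p\Big)1=\sum_h\hbar^{2h}\,\Pi_h(S;I).\tag{10}$$
Each term of $\Pi_h(S;I)$ is a product of *trivial* factors $y+\hat w_0(p)=y-y(p)$ and other factors $\hat w_{h'}(J)$. Every $J$ meets $S$, and every point of $S\cup I$ occurs exactly once. The factors $\hat w_h(p,I)$ with $p\in S$ have level $2h+|I|$, and all others have lower level.

Let $S_x$ be the fibre of $\Sigma$ over $x$, which has $d+1$ points. For $x\in\Omega$, let $S_x'$ be $S_x$ without its physical point $p_0$. We prove (a) by induction on the level $\ell=2h+|I|$, together with
$$U_h(x,y;I)=-b\,\Pi_h(S'_x;I)\qquad(I\text{ on the physical sheet}).\tag{11}$$

Level $0$ is the factorization of $E$. Let $\ell>0$. At lower levels the $\hat w$ are symmetric, by (a) and analytic continuation. So we may substitute the actual functions into (10), reading $\hat w_h(p,I)$ with $p$ first.

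**Step 1: two sheets.** *If $2h+|I|\le\ell$ and $I$ consists of any finite points of $\Sigma$ other than ramification points, then $\Pi_h(\{p,\bar p\};I)$ is holomorphic at $p=a$.*

This is clear at level $0$. At positive levels,
$$\Pi_h(\{p,\bar p\};I)=(y-y(\bar p))\,\hat w_h(p,I)+(y-y(p))\,\hat w_h(\bar p,I)+\frac{Q_h(p;I)}{dx^2}.\tag{12}$$
The form $\phi=Q_h/\big((y(\bar p)-y(p))\,dx\big)$ changes sign under the involution. Hence it has no residue, and (3) equals
$$\sum_a\operatorname*{Res}_{p=a}\ \phi(p)\int_a^pB(q,\cdot).$$
This has the same polar part at $a$ as $\phi$. So $\omega_{h,n+1}(\cdot,I)=\phi+\theta$ with $\theta$ holomorphic at $a$. The same holds at level $1$, where $\phi=0$.

In (12), the terms with $\phi$ cancel $Q_h/dx^2$. What remains is
$$\frac{(y-y(\bar p))\,\theta(p)+(y-y(p))\,\theta(\bar p)}{dx}.$$
The numerator is a holomorphic form invariant under the involution, so it is divisible by $dx$.

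**Step 2: all sheets.** *For $I$ on the physical sheet, $\Pi_h(S_x;I)$ is holomorphic on the closed discs $|x-\xi_i|\le r$, and $\Pi_h(S'_x;I)$ is holomorphic on $\Omega\setminus\{\infty\}$.*

Both are symmetric in the sheets, so they are single valued. A singularity could arise only where two points $p,\bar p$ collide. In (10), move $L_pL_{\bar p}$ to the right. The other operators only adjoin arguments, or multiply by factors not involving $p,\bar p$. So $\Pi_h$ is a sum of such factors times expressions $\Pi_{h'}(\{p,\bar p\};I')$ of level at most $\ell$, and Step 1 applies.

If several pairs collide over the same $x$, give each pair and each remaining point its own $x$-variable. The resulting function on a product of punctured discs extends in each variable separately. Its Laurent series therefore has no negative powers.

**Step 3: infinity.** *At positive levels, $\Pi_h(S_x';I)$ has degree less than $d$ in $y$ and tends to $0$ as $x\to\infty$.*

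Put $t=|x|^{1/d}$. By (8), the points of $S_x'$ tend to $\infty_y$, where $1/y$ is a local coordinate. Their $y$-values are asymptotic to the $d$ distinct roots $(x/b)^{1/d}$. Hence, for distinct $p,p'\in S'_x$ and for every other nontrivial factor $\hat w_{h'}(J)$,
$$y(p)=O(t),\qquad\hat w_0(p,p')=O(t^{-2d}),\qquad\hat w_{h'}(J)=O\big(t^{-(d+1)|J\cap S_x'|}\big).\tag{13}$$
Each term has at least one nontrivial factor and at most $d-1$ trivial ones. So it is $O(1/t)$.

**Step 4: conclusion.** Take $-b\,\Pi_h(S_x';I)$ as a candidate for $U_h$, and $\hat w_h(p_0,I)$ as a candidate for $w_h$. Moving $L_{p_0}$ to the left in (10) shows that the bracket in (6) is then $-b\,\Pi_h(S_x;I)$. So (6) holds by Step 2.

Condition (7) holds because $B$ and the forms (3) have zero $A$-periods. The candidate for $W_h$ is holomorphic on $\Omega$ and vanishes at infinity, since the physical sheet has no ramification point. Steps 2 and 3 give the required properties of the candidate for $U_h$. By Lemma 1, the candidates are the true solution. This proves (a) and (11). ∎

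## 4. The free energy

Fix $h\ge2$ and put $\tilde F_h=H\omega_{h,1}/(2-2h)$. We show that $F_h-\tilde F_h$ does not depend on $V_1$, and then evaluate it in a limit.

### 4.1 Independence of $V_1$

Compute $H$ as $\frac1{2\pi \mathrm i}\oint\Phi\,\cdot$ over fixed small circles about the ramification points. For $n\ge1$ points $I$ inside these circles and any $g\ge0$, we claim that
$$H\omega_{g,n+1}(I,\cdot)=(2-2g-n)\,\omega_{g,n}(I).\tag{14}$$
For $(g,n)=(0,1)$ this says $HB(p,\cdot)=d\Phi(p)$, which is Cauchy's formula.

For the inductive step, apply $H$ to the last argument of $Q_g(p;I,\cdot)$, where $2g+n\ge1$. The two terms containing $B(p,\cdot)$ or $B(\bar p,\cdot)$ give the first two terms of (12) at $y=0$, times $dx^2$. By induction, the remaining terms give $(2-2g-n)Q_g(p;I)$. Thus
$$HQ_g(p;I,\cdot)=(1-2g-n)\,Q_g(p;I)+\Pi_g(\{p,\bar p\};I)\big|_{y=0}\,dx^2 .$$
By Step 1, the last term contributes no residue to (3). This proves (14) for $n+1$ points. For $(g,n)\neq(0,1)$, it extends to all $I$ by analytic continuation.

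Now vary the coefficients of $V_1$ at fixed $V_2$, $\epsilon$ and $x$. Put $\Lambda\phi=\operatorname{Res}_{\infty_x}\delta V_1(x)\,\phi$. Differentiating the matrix integral and using (a) gives
$$\delta F_h=\Lambda\omega_{h,1},\qquad\delta\omega_{g,1}(p)=\Lambda\omega_{g,2}(p,\cdot)\quad(g\ge0).$$
The second identity continues analytically from the physical sheet. For $g=0$ it gives $\delta\Phi$, up to a constant that does not affect $H\omega_{h,1}$. Therefore, with $\Lambda$ acting on $q$,
$$\delta(H\omega_{h,1})=\Lambda\Big(H\omega_{h,2}(q,\cdot)+\sum_a\operatorname*{Res}_{p=a}\omega_{h,1}(p)\int_a^pB(q,\cdot)\Big).$$
The first term in parentheses is $(1-2h)\,\omega_{h,1}(q)$, by (14). The second is $\omega_{h,1}(q)$, as in Step 1. Hence $\delta\tilde F_h=\delta F_h$.

### 4.2 Sending the critical points to infinity

Both sides of (4) are holomorphic in $(V_1,V_2,\epsilon)$ outside the proper analytic set where the hypotheses fail. It therefore suffices to treat generic potentials and, for each, sufficiently small $\epsilon$. In particular, assume that $V_2''$ has simple zeros.

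Put $s=\tau^{d+1}$ and $V_{2,\tau}(y)=sV_2(y/\tau)$, which is a polynomial in $\tau$. The substitution $x=\tau^dx'$, $y=\tau y'$, $\hbar=s\hbar'$ identifies the two models
$$\mathcal M_\tau=(V_1,\ V_{2,\tau},\ s\epsilon)\qquad\text{and}\qquad\mathcal M'_\tau=\big(s^{-1}V_1(\tau^d\,\cdot),\ V_2,\ \epsilon\big).$$
The first family is regular at $\tau=0$. In the second, only the first potential varies.

Call $\tau$ *good* if all critical points of $\mathcal M_\tau$ are nondegenerate and satisfy $yV_{2,\tau}''(y)\ne0$. This is a Zariski open condition. It holds at $\tau=0$ when $V_1'=cx^{d_1}+c'$, with $c$ generic and $c'\neq0$ small. So for generic potentials all but finitely many $\tau$ are good, including $0$ and $1$.

Follow the chosen critical points along a path of good values from $1$ to $0$. Take $\epsilon$ small enough for Section 2 to apply to $\mathcal M_\tau$ along the whole path.

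The curves $\Sigma_\tau$, $\tau\neq0$, have simple ramification. Indeed, $E_{yy}\ne0$ on each neck, so the neck doubly covers an $x$-disc and has two simple ramification points. Where $y$ stays away from the $\eta_i$, the second graph in (8) reads
$$x'=V_2'(y')+O(\tau\epsilon).\tag{15}$$
This gives $d-1$ more, near the zeros of $V_2''$. By Riemann–Hurwitz there are no others.

By §4.1, $(F_h-\tilde F_h)(\mathcal M_\tau')$ is constant along the path. As $\tau\to0$,
$$f_h(\mathcal M'_\tau)=s^{2h-2}f_h(\mathcal M_\tau)\longrightarrow0 .$$
In view of (1), it remains to prove that $\tilde F_h(\mathcal M'_\tau)\to c_h\sum_i\epsilon_i^{2-2h}$.

### 4.3 The limit

**The pieces.** Since $\eta_i\neq0$ at $\tau=0$, equation (15) shows that one part of $\Sigma_\tau$ converges to the curve $C:\ x'=V_2'(y')$.

On the $i$-th neck, use the coordinate $u/\sqrt s$, which ranges over annuli exhausting $\mathbb C^*$. Let $(x_i,y_i)$ be the centre of the Morse chart, and put $X=(x-x_i)/\sqrt s$, $Y=(y-y_i)/\sqrt s$. By (9), $\mu_i/s$ has a nonzero limit. So the neck converges to a conic
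$$(\alpha X-Y)(\beta Y-X)=\text{const}\ne0,\qquad\beta\ne0,\quad\alpha\beta\ne1,$$
where $\alpha=V_1''(\xi_i)$ and $\beta=V_{2,0}''(\eta_i)$. On the neck, $y'dx'=Y\,dX+(y_i/\sqrt s)\,dX$.

Adding a holomorphic form $g(x)\,dx$ to $\omega_{0,1}$ near a ramification point does not change (3). Nor does it change $H\omega_{h,1}$, since by Step 1 the polar part of $\omega_{h,1}$ changes sign under the involution. So we may drop the multiple of $dX$ and complete the square in $Y$. After a rescaling that preserves $Y\,dX$, the conic becomes $Y^2=X^2/4-\lambda$. Its period gives $\lambda=\pm\epsilon_i$.

For this Gaussian curve, with the Bergman kernel of the sphere, it is known [IKT] that
$$\tilde F_h=c_h\lambda^{2-2h}\qquad(h\ge2).\tag{16}$$

**The kernel.** We claim that $B$ converges to the kernel of the sphere on each of these $m+1$ pieces, and to $0$ between different pieces.

Take a coordinate disc $|z|\le1$ centred at $q$. Let $\gamma=B(\cdot,q)/dz(q)$, and write $\gamma=d\big(-1/z+\sum_{k\ge1}a_kz^k\big)$ in the disc. Since $\gamma$ has zero $A$-periods, Riemann's bilinear relation has no period terms and gives the area formula
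$$\frac{\mathrm i}2\int_{\Sigma_\tau\setminus\text{disc}}\gamma\wedge\bar\gamma=\pi\Big(1-\sum_kk|a_k|^2\Big).$$
So $\gamma$ outside the disc, and $\gamma-dz/z^2$ inside it, are bounded in $L^2$ independently of $\tau$. By Montel's theorem the kernels form a normal family. Any limit of $\gamma$ is square integrable near the punctures of the pieces, so it extends holomorphically across them. On a union of spheres a form is determined by its poles. This proves the claim, with locally uniform convergence.

The number $\tilde F_h$ is a finite sum of iterated integrals over fixed small circles about the ramification points. It therefore converges to the sum of the values of $\tilde F_h$ on the pieces. By (16), the conics contribute $c_h\sum_i\epsilon_i^{2-2h}$.

**The curve $C$ contributes zero.** Drop the primes. The forms on $C$ are symmetric, being limits of symmetric forms. So Steps 1–3 apply to its full fibre $S=\{p_1,\dots,p_d\}$. They show that $\Pi_h(S;\emptyset)$ is entire in $x$ and vanishes at infinity. Hence it is zero.

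Set $y=y(p_1)$ in this identity. The only surviving term with $d-1$ trivial factors is
$$\hat w_h(p_1)\prod_{j>1}\big(y(p_1)-y(p_j)\big),$$
and the product has exact order $t^{d-1}$.

Every other term has $k\ge2$ points in nontrivial factors, and we estimate it by (13). If $k=2$, it is $O(t^{-d-4})$, because $\hat w_0(p,p')$ can be the only nontrivial factor only when $h=1$. If $k\ge3$, it is $O(t^{d-k-kd})$, which is again $O(t^{-d-4})$.

It follows that $\hat w_h(p_1)=O(t^{-2d-3})$, that is, $\omega_{h,1}=O(y^{-d-4})\,dy$. On $C$ we may take $\Phi$ to be a polynomial of degree $d+1$ in $y$. Then $H\omega_{h,1}=-\operatorname{Res}_\infty\Phi\,\omega_{h,1}=0$. This completes the proof of (b). ∎

## 5. The original form of the formula

Let $\phi=\omega_{h,1}$. On the two planar pieces cut out by the $A_i$, let $g$ be the primitive of $\phi$ vanishing at $\infty_x$ and at $\infty_y$ respectively. Across $A_i$ it drops by $\int_{\Gamma_i}\phi$, where $\Gamma_i$ runs from $\infty_x$ to $\infty_y$ through the $i$-th neck.

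Integration by parts gives $H\phi=\sum_a\operatorname{Res}_a\,g\,y\,dx$. Apply the residue theorem on both pieces, using (8) and (9):
$$H\phi=\operatorname*{Res}_{\infty_x}V_1(x)\,\phi-\operatorname*{Res}_{\infty_y}\big(V_2(y)-xy\big)\phi+\sum_{i=1}^m\epsilon_i\int_{\Gamma_i}\phi .$$
With $\mathcal B_i=\Gamma_i-\Gamma_m$, the last sum is $T\int_{\Gamma_m}\phi+\sum_{i<m}\epsilon_i\oint_{\mathcal B_i}\phi$. So $H$ is the operator $H_x$ of [CEO].

Finally, $Z$ and the curve (2) are symmetric under $(M_1,V_1,x)\leftrightarrow(M_2,V_2,y)$. If the zeros of $dy$ are also simple, as [CEO] assume, we may apply the theorem with the roles exchanged. In their notation, where $Z=e^{-\mathcal F}$, we obtain
$$\mathcal F^{(h)}=\frac1{2h-2}\,H_xW^{(h)}_{1,0}=\frac1{2h-2}\,H_yW^{(h)}_{0,1}\qquad(h\ge2).$$

## References

* **[BCCG]** V. Bonzom, G. Chapuy, S. Charbonnier, E. Garcia-Failde, *Topological recursion for Orlov–Scherbin tau functions, and constellations with internal faces*, arXiv:2206.14768.
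* **[BDKS]** B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, *Symplectic duality for topological recursion*, arXiv:2206.14792.
* **[BE]** V. Bouchard, B. Eynard, *Think globally, compute locally*, arXiv:1211.2302; *Reconstructing WKB from topological recursion*, arXiv:1606.04498.
* **[BEO]** G. Borot, B. Eynard, N. Orantin, *Abstract loop equations, topological recursion, and applications*, arXiv:1303.5808, §7.1.
* **[BG]** G. Borot, A. Guionnet, *Asymptotic expansion of β matrix models in the multi-cut regime*, arXiv:1303.1045.
* **[BGM]** G. Borot, A. Giacchetto, L. Merkens, *A bijective topological recursion for maps*, arXiv:2608.00117.
* **[CEO]** L. Chekhov, B. Eynard, N. Orantin, *Free energy topological expansion for the 2-matrix model*, JHEP 12 (2006) 053, arXiv:math-ph/0603003.
* **[DGKV]** R. Dijkgraaf, S. Gukov, V. Kazakov, C. Vafa, *Perturbative analysis of gauged matrix models*, arXiv:hep-th/0210238.
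* **[E03]** B. Eynard, *Large N expansion of the 2-matrix model, multicut case*, arXiv:math-ph/0307052.
* **[EO05]** B. Eynard, N. Orantin, *Topological expansion of the 2-matrix model correlation functions: diagrammatic rules for a residue formula*, JHEP 12 (2005) 034.
* **[EO07]** B. Eynard, N. Orantin, *Invariants of algebraic curves and topological expansion*, arXiv:math-ph/0702045.
* **[EO08]** B. Eynard, N. Orantin, *Topological expansion of mixed correlations in the hermitian 2 matrix model and x–y symmetry of the $F_g$ algebraic invariants*, arXiv:0705.0958.
* **[EO13]** B. Eynard, N. Orantin, *About the x–y symmetry of the $F_g$ algebraic invariants*, arXiv:1311.4993.
* **[Fay]** J. Fay, *Theta Functions on Riemann Surfaces*, Lecture Notes in Mathematics 352, Springer, 1973.
* **[FCCZ]** B. Fang, J. Chen, L. Chen, Z. Zong, *Conifold gap theorem for topological recursion*, arXiv:2608.11960.
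* **[GM]** A. Guionnet, E. Maurel-Segala, *Second order asymptotics for matrix models*, Ann. Probab. 35 (2007).
* **[IKT]** K. Iwaki, T. Koike, Y. Takei, *Voros coefficients for the hypergeometric differential equations and Eynard–Orantin's topological recursion, Part I: for the Weber equation*, arXiv:1805.10945. Formula (16) is stated in §1 and proved in §4 there.
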